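\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\bV}{\mathbf V}

\begin{document}

\title[Large solutions in arbitrary domains]{Large solutions of elliptic equations with subquadratic gradient absorption in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation (E) $-\Delta u+u^p+|\nabla u|^q=0$, with $p\ge1$ and $1<q<2$, in an arbitrary bounded domain $\Om\subset\R^N$, $N\ge3$. We prove that (E) has a solution tending to infinity on the whole boundary if and only if the complement of $\Om$ satisfies a Wiener test at every boundary point. The capacity in the test is $C_{1,q'}$ if $p\le q/(2-q)$ and $C_{2,p'}$ otherwise. The first range contains the Lasry--Lions equation. In that range we also prove that there is only one solution blowing up at all regular boundary points if and only if $W^{1,q'}(\R^N)\cap H^1_0(\Om)=W^{1,q'}_0(\Om)$. For all $p$ and $q$, every domain which is regular for the Laplacian carries exactly one large solution. The uniqueness proof uses a new $L^s$ estimate, $s>2$, for the logarithmic gradient of solutions of Fokker--Planck equations.
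\end{abstract}

\maketitle

\noindent{\bf Keywords:} large solutions; boundary singularities; viscous Hamilton--Jacobi equation; Wiener criterion; Bessel capacity; uniqueness; Fokker--Planck equation.

\section{Introduction}

This paper deals with the boundary blow-up problem for the equation
\begin{equation}\label{E}
-\Delta u+H(u,\nabla u)=0\quad\text{in }\Om,
\end{equation}
where $\Om$ is a bounded domain about whose boundary nothing is assumed. We ask at which boundary points a solution can tend to infinity, and when a solution is determined by the fact that it does so.

For the absorption $H=u^p$, $p>1$, that is for
\begin{equation}\label{Ep}
-\Delta u+u^p=0,
\end{equation}
there is a well developed theory. In smooth domains the large solution exists and is unique, see Bandle and Marcus \cite{BM}. The domains which carry a large solution were characterized by a Wiener test in the Bessel capacity $C_{2,p'}$. This is due to Dhersin and Le Gall \cite{DL} for $p=2$ and to Labutin \cite{Lab} in general. Marcus and V\'eron \cite{MV2} obtained the pointwise form of the test, two-sided estimates of the maximal solution, and uniqueness under a capacitary condition.

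For absorption by the gradient, the basic work is that of Lasry and Lions \cite{LL} on stochastic control with state constraints. Their model equation is
\begin{equation}\label{Eq}
-\Delta u+u+|\nabla u|^q=0,\qquad 1<q\le2,
\end{equation}
and they proved that it has a unique large solution in a smooth bounded domain. More general nonlinearities in smooth domains are treated in \cite{BG,AGQ}. Nguyen and V\'eron \cite{NV} studied the boundary singularities of $-\Delta u+|\nabla u|^q=0$. They also showed that compact subsets of $\Om$ of zero $C_{1,q'}$-capacity are removable for its positive solutions. A sufficient condition for blow-up in a parabolic equation with a gradient term is given in \cite{QV}.

Marcus and Nguyen \cite{MN1,MN2} investigated boundary singularities in $C^2$ domains for two nonlinearities, $u^p|\nabla u|^q$ and $u^p+|\nabla u|^q$. Of these, only the second admits large solutions when $q>0$, and it is the one considered here:
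\begin{equation}\label{H}
H(u,\xi)=u^p+|\xi|^q,\qquad p\ge1,\quad 1<q<2 .
\end{equation}
They found that an isolated singularity is governed by the larger of the numbers $p$ and $q/(2-q)$. We are not aware of any necessary and sufficient condition on the domain, for existence or for uniqueness of large solutions, for \eqref{H} or even for \eqref{Eq}. The methods used for \eqref{Ep} cut the complement of $\Om$ into dyadic pieces and add the corresponding solutions. This is impossible here, because a sum of solutions need not be a supersolution.

From now on $N\ge3$, $\Om\subset\R^N$ is a bounded connected open set, $F=\R^N\setminus\Om$, and $H$ is given by \eqref{H}. A set is \emph{polar} if its Newtonian capacity is zero. A boundary point is \emph{regular} if it is regular for the Dirichlet problem for the Laplacian. The set $\mathcal I$ of irregular boundary points is polar by Kellogg's theorem. Functions in $W_0^{1,t}(\Om)$ are extended by zero to $\R^N$.

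\begin{definition}
A \emph{solution} is a nonnegative function $u\in C^2(\Om)$ satisfying \eqref{E}. It is \emph{large} if $u(x)\to\infty$ as $x\to y$ for every $y\in\partial\Om$. It is \emph{weakly large} if this holds for every regular $y\in\partial\Om$.
\end{definition}

We shall see that there are always a maximal solution $U$ and a minimal weakly large solution $V$. Set
\begin{equation}\label{cap}
\Cp=C_{1,q'}\ \text{ if }p\le\frac q{2-q},\qquad \Cp=C_{2,p'}\ \text{ if }p>\frac q{2-q}.
\end{equation}
Our first result settles the question of existence.
\medskip

\noindent{\bf Theorem A.} {\it Let $y\in\partial\Om$. Then $U(x)\to\infty$ as $x\to y$ if and only if
\begin{equation}\label{W}
\int_0^1\frac{\Cp(F\cap\overline B_r(y))}{r^{N-2}}\,\frac{dr}r=\infty .
\end{equation}
Consequently \eqref{E} has a large solution if and only if \eqref{W} holds at every $y\in\partial\Om$.}
\medskip

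If one formally puts $q=2$, then \eqref{W} becomes Wiener's classical test. The next result characterizes uniqueness when the gradient term dominates. This includes \eqref{Eq}.
\medskip

\noindent{\b{}\bf Theorem B.} {\it Assume $p\le q/(2-q)$. Equation \eqref{E} has exactly one weakly large solution if and only if
\begin{equation}\label{U}
W^{1,q'}(\R^N)\cap H^1_0(\Om)=W_0^{1,q'}(\Om).
\end{equation}
In particular, \eqref{U} implies that there is at most one large solution.}
\medskip

Conditions of the type \eqref{U} occur in the stability theory of Sobolev spaces, see \cite{HK}. For the whole range of exponents we obtain the following.
\medskip

\noindent{\bf Theorem C.} {\it If $\Cp(\mathcal I)=0$, then \eqref{E} has exactly one weakly large solution. In particular, if every boundary point is regular, there exists exactly one large solution.}
\medskip

\noindent{\bf Remark.} No connection between $\partial\Om$ and $\partial\overline\Om$ is required, so slits and boundaries of positive measure are allowed. As an illustration with an irregular point, let $p\le q/(2-q)$, $q'<N-1$, $\gamma>1$, and let $\Om$ be the unit ball minus the cusp $\{x_N\ge0,\ |x'|\le x_N^\gamma\}$. Then $\mathcal I=\{0\}$ has capacity zero, and $\Cp(F\cap\overline B_r)\approx r^{1+\gamma(N-1-q')}$. There is therefore exactly one large solution if $\gamma(N-1-q')\le N-3$, and none otherwise.
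\medskip

Theorem B is proved by duality. We linearize \eqref{E} at $V$ and use a solution $m$ of the adjoint equation as a test function, in the spirit of \cite{LL} and of Evans' adjoint method \cite{Ev}. In a rough domain the difficulty is to show that $m$ is an admissible test function for the maximal solution as well. This is achieved by the following estimate, which does not involve \eqref{E}.
\medskip

\noindent{\bf Theorem D.} {\it Let $s>2$. Let $0\le m\in L^1(\R^N)$, let $a$ be a measurable vector field and $c$ a measurable function, and assume that
\begin{equation}\label{FP}
\Delta m=\dv(ma)+mc\quad\text{in }\mathcal D'(\R^N),\qquad K:=\int m\,(|a|^2+|c|)^{s/2}dx<\infty .
\end{equation}
Then $m^{1/s}\in W^{1,s}(\R^N)$ and $\int|\nabla m^{1/s}|^sdx\le C(N,s)K$.}
\medskip

For $s=2$ and $c=0$ the corresponding estimate is due to Bogachev and R\"ockner \cite{BR}; see also \cite{BKRS}. We have not found the case $s>2$ in the literature. Our proof follows convex functionals along the heat flow, a device familiar from Bellman function arguments such as \cite{PV}.
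\medskip

\noindent{\bf Remark.} The main work concerns the range $p\le q/(2-q)$. When $p>q/(2-q)$, Theorems A and C are reduced by a change of unknown to the results of \cite{Lab,MV2}, and for uniqueness we give only a sufficient condition. The necessity in Theorem B refers to weakly large solutions. We do not prove that \eqref{U} is necessary for uniqueness in the smaller class of large solutions.
\medskip

Section 2 contains the construction of $U$ and $V$ and the facts that we quote. Theorem A is proved in Section 3, Theorem D in Section 4, and Theorems B and C in Section 5. The letter $C$ stands for a positive constant whose value can change.

\section{Preliminaries}

Except in Section 4, we put $s=q'=q/(q-1)$, so that
\[
s>2,\qquad (s-1)q=s,\qquad p\le \frac q{2-q}\iff \frac s2\le p' .
\]
We write $H(u)$ for $H(u,\nabla u)$, $r_j=2^{-j}$, and $I_\alpha\nu(x)=\int|x-z|^{\alpha-N}d\nu(z)$.

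\subsection{The extremal solutions}
A function $w\in C^2$ is called a \emph{subsolution} if $\Delta w\ge H(w)$ in the set $\{w>0\}$. A \emph{supersolution} is a nonnegative function $Z\in C^2$ with $\Delta Z\le H(Z)$. Since $u^p$ is strictly increasing, $w-Z$ cannot have a positive interior maximum. This is the comparison principle.

Fix smooth open sets $D_n$ with $\overline D_n\subset D_{n+1}$ and $\bigcup D_n=\Om$. For $k\ge1$ let $u_{k,n}\in C^2(\overline D_n)$ be the solution in $D_n$ with boundary value $k$. It exists by the method of sub- and supersolutions \cite{KK}. It is increasing in $k$ and decreasing in $n$. For small $\ep$ the function $\ep e^{2x_1}$ is a subsolution smaller than $1$ in $\Om$. Hence, for some $c_0>0$,
\begin{equation}\label{c0}
c_0\le u_{k,n}\le k .
\end{equation}
The function $A(r^2-|x-x_0|^2)^{2-s}+A'$ is a supersolution in $B_r(x_0)$ if $A$, and then $A'$, are large. Thus the $u_{k,n}$ are locally uniformly bounded. By interior estimates \cite{LU,GT} they are relatively compact in $C^2_{loc}(\Om)$. We obtain solutions
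\[
u_k=\lim_{n\to\infty}u_{k,n},\qquad V=\lim_{k\to\infty}u_k,\qquad U=\lim_{n\to\infty}\lim_{k\to\infty}u_{k,n}.
\]
By comparison, every subsolution $w$ in $\Om$ satisfies $w\le U$, and also $w\le u_k$ if $w\le k$. In particular $U$ is the maximal solution.

\begin{lemma}\label{min}
We have $k-u_k\in H^1_0(\Om)$, and $V$ is weakly large. If $Z$ is a supersolution in $\Om$ tending to $\infty$ at every regular boundary point, then $Z\ge V$.
\end{lemma}

\begin{proof}
The function $z=k-u_{k,n}\in[0,k]$ satisfies $-\Delta z\le k^p+1+|\nabla z|^2$. Therefore $-\Delta(e^z-1)\le C_k$ in $D_n$, with zero boundary values. It follows that $z$ is bounded in $H^1_0(\Om)$ uniformly in $n$. It also follows that $e^z-1\le C_k\xi$, where $\xi$ is the Green potential of $1$ in $\Om$. Since $\xi$ tends to zero at regular points, the first two claims follow.

Let $0<\theta<1$, $\ep>0$ and $w=\theta u_k-Z$. By convexity,
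\[
|\nabla Z|^q\le\theta|\nabla u_k|^q+(1-\theta)^{1-q}|\nabla w|^q .
\]
In $\{w>\ep\}$ we have $\theta u_k^p\ge(Z+w)^p\ge Z^p+\ep^p$. Thus, for some $L>0$,
\[
\Delta w\ge\ep^p-(1-\theta)^{1-q}|\nabla w|^q\ge-L|\nabla w|^2\quad\text{in }\{w>\ep\}.
\]
So $(e^{Lw}-e^{L\ep})_+$ is a bounded subharmonic function in $\Om$. It tends to zero on $\partial\Om$ outside the polar set $\mathcal I$, and therefore vanishes. Let $\ep\to0$, $\theta\to1$ and $k\to\infty$.
\end{proof}

The weakly large solutions are thus the solutions lying between $V$ and $U$, and uniqueness means that $U=V$. The next lemma uses the convexity argument of Marcus and V\'eron \cite{MV1}.

\begin{lemma}\label{conv}
If $U\le MV$ for some constant $M\ge1$, then $U=V$.
\end{lemma}

\begin{proof}
Let $Z=V-(U-V)/(2M)$. Then $Z\ge V/2$ and $V=(2MZ+U)/(2M+1)$. As $H$ is convex, $Z$ is a supersolution. Lemma \ref{min} gives $Z\ge V$, that is, $U\le V$.
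\end{proof}

\subsection{Capacities}
Sobolev functions are identified with their precise representatives, and q.e.\ means outside a set of capacity zero. Fix an open ball $B$ containing all points within distance $2$ of $\Om$. For a positive measure $\nu$ put
\[
\bV\nu(x)=\int_B|x-z|^{1-N}\,(I_1\nu(z))^{q-1}dz .
\]
We use the following facts from \cite[Chapters 2, 6 and 9]{AH}.
\begin{itemize}
\item[(C1)] Let $t>1$ and $\eta\in W^{1,t}(\R^N)$. Then $C_{1,t}$-q.e.\ point is a Lebesgue point of $\eta$. Moreover $\eta\in W_0^{1,t}(\Om)$ if and only if $\eta=0$ $C_{1,t}$-q.e.\ on $F$. The sets of zero $C_{1,2}$-capacity are the polar sets.
\item[(C2)] For compact $K$, the capacity $C_{1,s}(K)$ is comparable to the infimum of $\|\psi\|^s_{W^{1,s}}$ over $\psi\in C_c^\infty$ with $\psi\ge1$ on $K$. Borel sets are capacitable. Points have positive capacity if and only if $s>N$.
\item[(C3)] Each compact set $K\subset B$ carries a positive measure $\nu_K$, its capacitary measure, with $\nu_K(K)=C_{1,s}(K)$ and $\bV\nu_K\le C(N,q,B)$ in $B$.
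\item[(C4)] If $h\in L^s(\R^N)$ has compact support, then for $C_{1,s}$-q.e.\ $y$,
\[
I_1|h|(y)<\infty\quad\text{and}\quad\sum_{j\ge0}\Big(r_j^{s-N}\int_{B_{r_j}(y)}|h|^sdx\Big)^{1/(s-1)}<\infty .
\]
\end{itemize}

\subsection{The semilinear equation}
Let $p>1$ and let $U_0$ be the maximal solution of \eqref{Ep} in $\Om$. For a compactly supported positive measure $\nu\in W^{-2,p}(\R^N)$, let $z_\nu\ge0$ be the solution of $-\Delta z+z^p=\nu$ in $\R^N$. It is bounded above by the Newtonian potential of $\nu$.

\begin{proposition}[\cite{Lab,MV2}]\label{semi}
{\rm(i)} $U_0(x)\to\infty$ as $x\to y\in\partial\Om$ if and only if \eqref{W} holds with $C_{2,p'}$ in place of $\Cp$.

{\rm(ii)} $U_0\le C\sup_\nu z_\nu$ in $\Om$, the supremum being taken over the above measures supported in $\partial\Om$.
\end{proposition}

For $p\ge N/(N-2)$, (i) is the Wiener criterion of \cite{Lab,MV2}, and (ii) is contained in the theorem of \cite{MV2} that the maximal solution is $\sigma$-moderate. For $p<N/(N-2)$ the integral always diverges. Both statements then follow from the Keller--Osserman bound and from the fact that $\lim_{k\to\infty}z_{k\delta_y}$ is a positive multiple of $|x-y|^{-2/(p-1)}$, see \cite{Ve}.

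\begin{lemma}\label{change}
Assume $p>q/(2-q)$. There is $c_1>0$ with the following property. If $z\in C^2(\Om)$ and $\Delta z\ge z^p$ in $\{z>0\}$, then \eqref{E} has a subsolution $w$ with $c_1(z-1)_+\le w_+\le z_+$. In particular
\begin{equation}\label{UU0}
c_1(U_0-1)\le U\le U_0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ with $(1+\kappa)q\le p(2-q)$. Let $\Phi$ be an increasing $C^2$ function on $\R$ with $\Phi(t)=t-t^{1-\kappa}$ for $t\ge1$. Then $\kappa\le\Phi'\le1$ on $[1,\infty)$. Put $w=\theta\Phi(z)$, so that $\{w>0\}=\{z>1\}$. In this set
\[
\Delta w\ge\theta\kappa(1-\kappa)\big(z^p+z^{-1-\kappa}|\nabla z|^2\big),\qquad H(w)\le\theta^pz^p+\theta^q|\nabla z|^q .
\]
By Young's inequality, $|\nabla z|^q\le z^{-1-\kappa}|\nabla z|^2+z^p$ there. Since $p,q>1$, $w$ is a subsolution for small $\theta$. Taking $z=U_0$ gives the first inequality in \eqref{UU0}. The second holds because $\Delta U\ge U^p$.
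\end{proof}

\section{Existence of large solutions}

\subsection{Estimate from below}
The subsolution below is modelled on the construction of Hansson, Maz'ya and Verbitsky \cite{HMV} for Riccati equations.

\begin{proposition}\label{lower}
Assume $p\le q/(2-q)$. Let $\nu$ be a finite positive measure with compact support in $F\cap B$, such that $\bV\nu$ is bounded in $B$. Then $U\ge\theta I_2\nu-1$ in $\Om$ for some $\theta>0$.
\end{proposition}

\begin{proof}
Let $\lambda=\mathbf 1_B(I_1\nu)^q$. This function is smooth in $\Om$, and $\int\lambda\,dx=\int\bV\nu\,d\nu<\infty$. Distinguishing the cases $|x-z|\ge|x-x'|/2$ and $|x-z|<|x-x'|/2$, we see that for $\alpha=1,2$,
\[
|x-z|^{\alpha-N}|z-x'|^{1-N}\le C|x-x'|^{\alpha-N}\big(|x-z|^{1-N}+|z-x'|^{1-N}\big).
\]
Integration against $\mathbf 1_B(I_1\nu(z))^{q-1}dz\,d\nu(x')$ gives
\begin{equation}\label{3G}
I_\alpha\lambda\le CI_\alpha\nu\quad\text{in }B,\qquad\alpha=1,2 .
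\end{equation}

Let $x\in B$ and $0<t\le2\operatorname{diam}B$. In $B_t(x)$ we have $I_1\nu\ge(2t)^{1-N}\nu(B_t(x))$. The bound on $\bV\nu(x)$ therefore yields $\nu(B_t(x))\le Ct^{N-s}$. Splitting the integral at distance $t$ and summing over dyadic shells, we get $I_2\nu(x)\le tI_1\nu(x)+Ct^{2-s}$ for all $t>0$. The choice $t=(I_1\nu(x))^{1-q}$ gives Hedberg's inequality
\begin{equation}\label{hed}
I_2\nu\le C(I_1\nu)^{2-q}\quad\text{in }B .
\end{equation}

Fix $\kappa\in(1,q)$ and put $w=\theta I_2\nu-\theta^\kappa I_2\lambda$. In $\Om$ we have $\Delta w=c_N\theta^\kappa(I_1\nu)^q$ with $c_N>0$. For small $\theta$, \eqref{3G} gives
\[
\tfrac\theta2I_2\nu\le w\le\theta I_2\nu,\qquad|\nabla w|\le C\theta I_1\nu .
\]
By \eqref{hed}, $w^p\le1+w^{q/(2-q)}\le1+C\theta^q(I_1\nu)^q$. Hence $H(w)\le1+\Delta w$ if $\theta$ is small. Since $(w-1)^p\le w^p-1$ where $w\ge1$, the function $w-1$ is a subsolution. Thus $U\ge\frac\theta2I_2\nu-1$.
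\end{proof}

\subsection{Estimate from above}
The idea is to control both the divergence and the curl of the field $\eta^s\nabla u$. This avoids all terms in which $u$ itself multiplies $\nabla\eta$. We consider a solution $u$ and a nonnegative function $\eta\in W^{1,s}(\R^N)$ in one of two situations:
\begin{itemize}
\item[(a)] $\eta\in W_0^{1,s}(\Om)$, and $u$ is any solution;
\item[(b)] $\eta\in H_0^1(\Om)$, $\eta\le1$, and $u=u_k$ for some $k$.
\end{itemize}
In both cases $\eta\in H^1_0(\Om)$. Define, in $\Om$,
\[
X=\eta^s\nabla u,\qquad\Lambda=\eta^sH(u)+|\nabla\eta^s|\,|\nabla u| .
\]
These and similar products are extended by zero to $\R^N$.

\begin{lemma}\label{divcurl}
In cases {\rm(a)} and {\rm(b)}, $X$ and $\Lambda$ are integrable, and in $\mathcal D'(\R^N)$,
\begin{equation}\label{dc}
\begin{aligned}
\dv X&=\eta^sH(u)+\nabla\eta^s\cdot\nabla u,\\
\partial_iX_j-\partial_jX_i&=\partial_i\eta^s\,\partial_ju-\partial_j\eta^s\,\partial_iu .
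\end{aligned}
\end{equation}
Moreover, with constants depending only on $N$ and $q$,
\begin{equation}\label{dc2}
\Lambda\le3\dv X+C|\nabla\eta|^s,\qquad\int\Lambda\,dx\le C\int|\nabla\eta|^sdx,\qquad|X|\le CI_1\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Young's inequality gives
\begin{equation}\label{young}
s|\eta|^{s-1}|\nabla\eta|\,|\nabla u|\le\tfrac12|\eta|^s|\nabla u|^q+C|\nabla\eta|^s .
\end{equation}
Testing the equation with $|\varphi|^s$, we obtain $\int|\varphi|^sH(u)\le C\int|\nabla\varphi|^s$ for every $\varphi\in C_c^\infty(\Om)$. The identities \eqref{dc} are clear if $\eta\in C_c^\infty(\Om)$.

In case (a), take nonnegative $\eta_n\in C_c^\infty(\Om)$ converging to $\eta$ in $W^{1,s}$. The last inequality, applied to $\eta_n-\eta_l$, shows that $\eta_n\to\eta$ in $L^s(H(u)dx)$. Hence $\eta_n^{s-1}\nabla u\to\eta^{s-1}\nabla u$ in $L^q$. So $X$ and the right-hand sides of \eqref{dc} are $L^1$ limits of the corresponding expressions for $\eta_n$.

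In case (b), Lemma \ref{min} gives $\nabla u\in L^2(\Om)$ and $H(u)\in L^1(\Om)$. The same conclusion follows by taking $0\le\eta_n\le1$ converging to $\eta$ in $H^1$ and almost everywhere.

The first inequality in \eqref{dc2} follows from \eqref{dc} and \eqref{young}. The second follows from the first, since $\int\dv X=0$. For the third, note that $X$ has compact support and
\[
\Delta X_j=\partial_j\dv X+\sum_i\partial_i(\partial_iX_j-\partial_jX_i),
\]
and convolve with the fundamental solution.
\end{proof}

Put $\Gamma_\ep(x)=\max\{|x|,\ep\}^{2-N}$.

\begin{proposition}\label{upper}
Let $\eta_0\in W^{1,s}(\R^N)\cap H^1_0(\Om)$ with $0\le\eta_0\le1$. Let $y$ be a Lebesgue point of $\eta_0$ such that $\eta_0(y)>0$ and $I_1|\nabla\eta_0|(y)<\infty$. Then there exist $r>0$, $C>0$ and a set $\Sigma\subset S^{N-1}$ of positive measure, such that $y+\ep\Sigma\subset\Om$ and
\begin{equation}\label{up}
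\int_\Sigma u(y+\ep\sigma)\,d\sigma\le C+C\int\Gamma_\ep(x-y)|\nabla\eta_0|^sdx
\end{equation}
for $0<\ep<r/2$ and $u=V$. If $\eta_0\in W_0^{1,s}(\Om)$, then \eqref{up} also holds for $u=U$.
\end{proposition}

\begin{proof}
Take $y=0$ and write $\eta_0(0)=2b$. Let $\delta\in(0,1)$ be a small number, to be fixed in terms of $N$ only.
\smallskip

\noindent{\it Step 1: Choice of rays.} Choose $\varphi_n\in C_c^\infty(\Om)$ with $\sum\|\varphi_n-\eta_0\|_{H^1}<\infty$. For a.e.\ $\sigma\in S^{N-1}$, the functions $\varphi_n(t\sigma)$ converge locally uniformly for $t>0$ to a locally absolutely continuous version of $\eta_0(t\sigma)$. Wherever this limit is positive, $t\sigma\in\Om$. Since $I_1|\nabla\eta_0|(0)<\infty$, $\eta_0(t\sigma)$ has a limit as $t\to0$ for a.e.\ $\sigma$. By dominated convergence this limit is $2b$ for a.e.\ $\sigma$, because $0$ is a Lebesgue point. Hence there are $r>0$ and $\Sigma$, with $|S^{N-1}\setminus\Sigma|\le\delta$, such that
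\[
\eta_0(t\sigma)\ge b\quad\text{and}\quad t\sigma\in\Om\qquad\text{for }\sigma\in\Sigma,\ 0<t\le r .
\]
Let $\zeta$ be smooth, $0\le\zeta\le1$, with $\zeta=1$ on $[0,r/2]$ and $\zeta=0$ on $[r,\infty)$. Set $\eta=\zeta(|x|)\min\{1,\eta_0/b\}$. Then $\eta(t\sigma)=\zeta(t)$ for $\sigma\in\Sigma$.

We apply Lemma \ref{divcurl} to $\eta$, with $u=u_k$ or, if $\eta_0\in W_0^{1,s}(\Om)$, with $u=U$. All constants will be independent of $k$ and $\ep$. We have
\begin{equation}\label{rays}
\int\Gamma_\ep\dv X\,dx=(N-2)\int_{S^{N-1}}\int_\ep^\infty X(t\sigma)\cdot\sigma\,dt\,d\sigma .
\end{equation}

\noindent{\it Step 2: The rays in $\Sigma$.} For $\sigma\in\Sigma$ the inner integral in \eqref{rays} equals
\[
-u(\ep\sigma)-\int_{r/2}^r(\zeta^s)'(t)\,u(t\sigma)\,dt .
\]
By \eqref{dc2} applied to $\eta_0$,
\[
\int_\Sigma\int_{r/2}^ru(t\sigma)\,dt\,d\sigma\le C\int\eta_0^s(1+u^p)\,dx\le C .
\]

\noindent{\it Step 3: The other rays.} Let $T=\{t\sigma:t>\ep,\ \sigma\notin\Sigma\}$. We claim that
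\begin{equation}\label{cone}
\int_T|x|^{1-N}|x-z|^{1-N}dx\le C(N)\,\delta^{1/N}\,\Gamma_\ep(z)\qquad\text{for all }z .
\end{equation}
The part $|x|\le|z|/2$ is empty unless $|z|>2\ep$, and contributes at most $C\delta|z|^{2-N}$. The part $|x|\ge2|z|$ contributes at most $C\delta\int_{\max\{\ep,2|z|\}}^\infty t^{1-N}dt$. The remaining part is empty unless $|z|>\ep/2$, and has measure at most $C\delta|z|^N$. It contributes at most $C|z|^{1-N}(\delta|z|^N)^{1/N}$. This proves \eqref{cone}.

Since $|X|\le CI_1\Lambda$, the directions outside $\Sigma$ contribute at most $C(N)\delta^{1/N}\int\Gamma_\ep\Lambda$ to \eqref{rays}. Together with \eqref{dc2} and Step 2, this gives
\[
\big(1-C(N)\delta^{1/N}\big)\int\Gamma_\ep\Lambda\,dx+3(N-2)\int_\Sigma u(\ep\sigma)\,d\sigma\le C+C\int\Gamma_\ep|\nabla\eta|^sdx .
\]
All the integrals are finite. Fix $\delta$ so that the first coefficient is positive. Since $|\nabla\eta|\le C|\nabla\eta_0|+C\mathbf 1_{\{r/2<|x|<r\}}$, we obtain \eqref{up}. For $u=V$, let $k\to\infty$.
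\end{proof}

\subsection{The Wiener test}\ \smallskip

\noindent{\bf Proof of Theorem A.} If $p>q/(2-q)$, the theorem follows from \eqref{UU0} and Proposition \ref{semi}(i). Assume $p\le q/(2-q)$, so that $\Cp=C_{1,s}$, and take $y=0$. For $j\ge0$ put
\[
K_j=F\cap\{r_{j+1}\le|x|\le r_j\},\qquad A_j=\{r_{j+2}\le|x|\le r_{j-1}\}.
\]

\noindent{\bf Case 1: \eqref{W} holds.} It suffices to find a measure $\nu$ as in Proposition \ref{lower} with $I_2\nu(0)=\infty$. Indeed $I_2\nu$ is lower semicontinuous, and so $U(x)\to\infty$ as $x\to0$.

If $s>N$, then $(N-1)(q-1)<1$, and $\nu=\delta_0$ will do. Let $s\le N$. Then $\Cp(F\cap\overline B_{r_j})\le\sum_{i\ge j}\Cp(K_i)$, so \eqref{W} implies $\sum r_j^{2-N}\Cp(K_j)=\infty$. Let $\nu_j$ be the multiple of $\nu_{K_j}$ whose mass is $\min\{\Cp(K_j),r_j^{N-2}\}$, and let $\nu=\sum\nu_j$. Then $\nu$ is finite and
\[
I_2\nu(0)\ge\sum_j\min\{r_j^{2-N}\Cp(K_j),1\}=\infty .
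\]

It remains to bound $\bV\nu$. Since $q-1<1$, we have $\bV\nu\le\sum\bV\nu_j$. By (C3), each term is at most $C$. Fix $x\in B$. Apart from at most six indices $j$, the distance from $x$ to $A_j$ is at least $r_{j+3}$. Consider such an index.

The mean value of $I_1\nu_j$ over $B_{2r_j}$ is at most $C/r_j$. By Jensen's inequality, the integral over $A_j$ in the definition of $\bV\nu_j(x)$ is at most $Cr_j^{2-q}$. Next choose $\kappa\in(0,1)$ with $(1+\kappa)(q-1)<1$. For $z\notin A_j$,
\[
I_1\nu_j(z)\le Cr_j^{N-2}(r_j+|z|)^{1-N}\le Cr_j^\kappa|z|^{-1-\kappa}.
\]
So the integral over $B\setminus A_j$ is at most $Cr_j^{\kappa(q-1)}$. Both bounds are summable in $j$, and $\bV\nu$ is bounded.
\smallskip

\noindent{\bf Case 2: \eqref{W} fails.} Then $\Cp(\{0\})=0$, so $s\le N$, and $\sum r_j^{2-N}\Cp(K_j)<\infty$. By (C2) there are $\psi_j\in C_c^\infty(\R^N)$ such that $\psi_j\ge1$ on $K_j$ and
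\[
\|\psi_j\|_{W^{1,s}}^s=\omega_jr_j^{N-2},\qquad\sum\omega_j<\infty .
\]
As $s>2$, $W^{1,s}(\R^N)$ embeds in $L^{Ns/(N-2)}$. Therefore
\begin{equation}\label{small}
|\{\psi_j>1/2\}|\le C\omega_j^{N/(N-2)}r_j^N=o(r_j^N).
\end{equation}
Thus, for $j\ge j_0$, the function $(2\psi_j-1)_+$ vanishes on half of $B_{2r_j}$. Multiply it by a cut-off function which is supported in $A_j$, equals $1$ on $\{r_{j+1}\le|x|\le r_j\}$ and has gradient $O(1/r_j)$. Call the product $\phi_j$. Poincar\'e's inequality gives $\int|\nabla\phi_j|^s\le C\omega_jr_j^{N-2}$.

Let $\zeta_0\in C_c^\infty(B_{r_{j_0}})$ equal $1$ near $0$, with $0\le\zeta_0\le1$, and set
\[
\eta_0=\zeta_0\Big(1-\sum_{j\ge j_0}\phi_j\Big)_+ .
\]
The sets $A_j$ have bounded overlap, so $\eta_0\in W^{1,s}(\R^N)$ and
\begin{equation}\label{fin}
\int|x|^{2-N}|\nabla\eta_0|^sdx<\infty .
\end{equation}
Since $\eta_0=0$ on $F\setminus\{0\}$, (C1) gives $\eta_0\in W_0^{1,s}(\Om)$. By \eqref{small}, $0$ is a Lebesgue point of $\eta_0$ with value $1$. Finally $I_1|\nabla\eta_0|(0)<\infty$ by \eqref{fin} and H\"older's inequality, because $|x|^{2-N-q}$ is locally integrable.

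By Proposition \ref{upper} and \eqref{fin}, $\int_\Sigma U(\ep\sigma)d\sigma$ stays bounded as $\ep\to0$. Hence $U$ does not tend to infinity at $0$. \qed

\section{The Fokker--Planck equation}

In this section $s>2$ is arbitrary, and constants depend only on $N$ and $s$ unless otherwise indicated.
\medskip

\noindent{\bf Proof of Theorem D.} We may assume that $m$ has compact support. Indeed, let $\zeta$ be a smooth cut-off function of $B_R$ supported in $B_{2R}$, and $\psi=\zeta^s$. Then $m\psi$ satisfies \eqref{FP} with the coefficients
\[
a+2\nabla\psi/\psi\qquad\text{and}\qquad c-a\cdot\nabla\psi/\psi-\Delta\psi/\psi .
\]
The corresponding value of $K$ is at most $CK+CR^{-s}\int m$, and we can let $R\to\infty$ at the end. We may also assume $K>0$, since otherwise $m$ is harmonic and integrable, hence zero.

Let $P_t$ be the heat semigroup, and for $t>0$ put
\[
m_t=P_tm,\quad a_t=\frac{P_t(ma)}{m_t},\quad c_t=\frac{P_t(mc)}{m_t},\quad b_t=\frac{P_t(m(|a|^2+|c|))}{m_t}>0 .
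\]
Write also $G_t=\nabla\log m_t$ and $g_t=|G_t|$. From now on the index $t$ is omitted. By Jensen's inequality,
\begin{equation}\label{jen}
|a|^2+|c|\le b,\qquad\int m\,b^{s/2}dx\le K,\qquad I(t):=\int m\,g^sdx\le Ct^{-s/2}\int m\,dx .
\end{equation}
The equation \eqref{FP} holds at each time, and reads
\begin{equation}\label{h}
h:=\frac{\Delta m}m=\dv G+g^2=\dv a+a\cdot G+c .
\end{equation}
Locally uniformly in $t>0$, $m$ has Gaussian decay in $x$, while $G$, $a$, $c$, $b$, $1/b$ and their derivatives grow at most exponentially. This justifies the integrations by parts below.

We shall show that $I(\tau)\le CK$ for every $\tau>0$. This proves the theorem, since $\int|\nabla m_\tau^{1/s}|^s=s^{-s}I(\tau)$ and $m_\tau^{1/s}$ converges in $L^s$ to the original $m^{1/s}$ as $\tau\to0$. Set
\[
\mathcal R=b^{s/2-1}|\nabla G|^2+g^{s-2}|\nabla a|^2+b^{s/2-2}|\nabla b|^2 .
\]

\noindent{\bf Assertion 1.} {\it For $\tau>0$ and $0<\ep<1$,
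\begin{align}
I(\tau)&\le C\int_\tau^\infty\!\!\int m\,g^{s-2}|\nabla G|^2dx\,dt,\label{A1}\\
\int_\tau^\infty\!\!\int m\,\mathcal R\,dx\,dt&\le C(\ep+\ep^{s/2-1})I(\tau)+C_\ep K.\label{A2}
\end{align}}

Let $Z=(G,a,b)$. Both $m$ and $mZ$ solve the heat equation, so $\partial_tZ=\Delta Z+2(G\cdot\nabla)Z$. For a $C^2$ function $\Phi$ it follows that
\[
\frac d{dt}\int m\,\Phi(Z)\,dx=-\int m\sum_iD^2\Phi(Z)[\partial_iZ,\partial_iZ]\,dx .
\]
The choice $\Phi=g^s$ gives \eqref{A1}, because $I(t)\to0$ as $t\to\infty$. The choice $\Phi=b^{s/2}$ bounds the contribution of the last term of $\mathcal R$ by $CK$; here we use $s>2$. Finally let $\Phi=S^{s/2}$ with $S=\ep g^2+|a|^2+b$. Then
\[
\sum_iD^2\Phi(Z)[\partial_iZ,\partial_iZ]\ge sS^{s/2-1}\big(\ep|\nabla G|^2+|\nabla a|^2\big),
\]
and so, by \eqref{jen},
\[
\int_\tau^\infty\!\!\int m\,S^{s/2-1}\big(\ep|\nabla G|^2+|\nabla a|^2\big)dx\,dt\le C\big(\ep^{s/2}I(\tau)+K\big).
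\]
Using $S\ge b$ in the first term and $S\ge\ep g^2$ in the second, we obtain \eqref{A2}.
\smallskip

\noindent{\bf Assertion 2.} {\it At each time $t>0$,
\begin{equation}\label{A3}
\int m\,g^{s-2}|\nabla G|^2dx\le C\int m\,\mathcal R\,dx .
\end{equation}}

Let $\chi_0$ be smooth, $0\le\chi_0\le1$, with $\chi_0=1$ on $[0,\frac12]$ and $\chi_0=0$ on $[1,\infty)$. For $0<\delta<1$ put $\chi=\chi_0(b/(\delta g^2))$. This is a smooth function which vanishes near $\{g=0\}$. Where $\chi<1$ we have $g^2\le2b/\delta$. Where $\nabla\chi\ne0$, $b$ is comparable to $\delta g^2$ and $|\nabla\chi|\le C(|\nabla b|/b+|\nabla G|/g)$. Hence
\begin{equation}\label{cut}
(1-\chi^2)g^{s-2}|\nabla G|^2+g^s|\nabla\chi|^2\le C_\delta\mathcal R .
\end{equation}
Introduce
\begin{align*}
J_1&=\int m\chi^2g^{s-2}|\nabla G|^2,&J_2&=\int m\chi^2g^{s+2},\\
J_3&=\int m\,g^s|\nabla\chi|^2,&J_4&=\int m\chi^2g^{s-2}h^2 .
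\end{align*}
In the following estimates $C$ is independent of $\delta$. First,
\[
J_2=\int\chi^2g^sG\cdot\nabla m=-\int m\dv(\chi^2g^sG)\le CJ_2^{1/2}(J_1+J_3)^{1/2},
\]
and therefore
\begin{equation}\label{J2}
J_2\le C(J_1+J_3).
\end{equation}
Next, $\nabla G$ is symmetric, so \eqref{h} gives $\nabla h=\Delta G+2(G\cdot\nabla)G$. Multiply by $m\chi^2W$, where $W=g^{s-2}G$, and integrate by parts. Since $W\cdot\partial_iG=\partial_ig^s/s$, we find
\[
\int m\chi^2\,\nabla W:\nabla G=\int h\dv(m\chi^2W)+\frac1s\int\chi^2\nabla m\cdot\nabla g^s-\frac2s\int m\chi\nabla\chi\cdot\nabla g^s .
\]
One more integration by parts gives
\[
\int\chi^2\nabla m\cdot\nabla g^s=-\int m\chi^2g^sh-2\int m\chi g^s\,G\cdot\nabla\chi .
\]
Moreover $\nabla W:\nabla G\ge g^{s-2}|\nabla G|^2$, and
\[
|\dv(m\chi^2W)|\le Cm\big(\chi^2g^s+\chi^2g^{s-2}|\nabla G|+\chi|\nabla\chi|g^{s-1}\big).
\]
The Cauchy--Schwarz inequality now yields $J_1\le C(J_3+J_4)^{1/2}(J_1+J_2+J_3)^{1/2}$. In view of \eqref{J2},
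\[
J_1\le C(J_3+J_4).
\]
Where $\chi\ne0$ we have $b\le\delta g^2$. There \eqref{jen} and \eqref{h} give $|h|\le\sqrt N|\nabla a|+2\sqrt\delta\,g^2$. Thus
\[
J_4\le C\int m\,\mathcal R+C\delta J_2\le C\int m\,\mathcal R+C\delta(J_1+J_3).
\]
Fixing $\delta$ small, we get $J_1\le CJ_3+C\int m\mathcal R$. Together with \eqref{cut}, this proves \eqref{A3}.
\smallskip

By \eqref{A1}, \eqref{A3} and \eqref{A2},
\[
I(\tau)\le C(\ep+\ep^{s/2-1})I(\tau)+C_\ep K .
\]
Since $I(\tau)<\infty$ and $s>2$, a small value of $\ep$ gives $I(\tau)\le CK$. \qed

\section{Uniqueness}

We return to the notation $s=q'$.

\subsection{The adjoint problem}
To a positive solution $v$ we associate
\[
a_v=-q|\nabla v|^{q-2}\nabla v,\qquad c_v=pv^{p-1},\qquad L_v=(q-1)|\nabla v|^q+(p-1)v^p,
\]
with $a_v=0$ where $\nabla v=0$. The convexity of $H$ gives, for every nonnegative $C^1$ function $u$,
\begin{equation}\label{leg}
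c_vu-a_v\cdot\nabla u-H(u)\le L_v,\qquad\text{with equality for }u=v .
\end{equation}
If $p\le q/(2-q)$, then $s/2\le p'$, and hence
\begin{equation}\label{coef}
|a_v|^s+c_v^{s/2}\le C(1+L_v).
\end{equation}
For $p=1$ this holds because $c_v=1$.

\begin{proposition}\label{adj}
Assume $p\le q/(2-q)$, and let $f\in C_c^\infty(\Om)$, $f\ge0$, $f\not\equiv0$. There exists a positive function $m\in C^1(\Om)$ which, extended by zero, satisfies
\begin{gather}
-\Delta m+\dv(ma_V)+c_Vm=f\quad\text{in }\mathcal D'(\R^N),\label{adjeq}\\
\int mL_V\,dx\le\int fV\,dx,\label{cost}\\
m^{1/s}\in W^{1,s}(\R^N)\cap H_0^1(\Om).\label{reg}
\end{gather}
\end{proposition}

\begin{proof}
Choose $n(k)\to\infty$ so that $\operatorname{supp}f\subset D_{n(k)}$ and $v_k=u_{k,n(k)}\to V$ in $C^2_{loc}(\Om)$. Write $a_k,c_k,L_k$ for the quantities associated with $v_k$. The field $a_k$ is H\"older continuous in $\overline D_{n(k)}$. The operator $-\Delta-a_k\cdot\nabla+c_k$ satisfies the maximum principle. By duality and \cite[Chapter 8]{GT}, the problem
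\[
-\Delta m_k+\dv(m_ka_k)+c_km_k=f\ \text{ in }D_{n(k)},\qquad m_k=0\ \text{ on }\partial D_{n(k)}
\]
has a nonnegative weak solution in $C^1(\overline D_{n(k)})$. Extend it by zero. Let $\pi_k=-\partial_{\mathbf n}m_k\,dS\ge0$, where $\mathbf n$ is the outward normal. For $\varphi\in C^2(\overline D_{n(k)})$,
\begin{equation}\label{green}
\int m_k(-\Delta\varphi-a_k\cdot\nabla\varphi+c_k\varphi)\,dx+\int\varphi\,d\pi_k=\int f\varphi\,dx .
\end{equation}
The choices $\varphi=1$ and $\varphi=v_k$ give, by \eqref{leg},
\[
\int c_km_k\le\int f,\qquad\int m_kL_k+k\|\pi_k\|=\int fv_k\longrightarrow\int fV .
\]
So $\|\pi_k\|\to0$. By \eqref{c0} and \eqref{coef},
\begin{equation}\label{bound}
\int m_k\big(1+|a_k|^s+c_k^{s/2}\big)\,dx\le C .
\end{equation}

Let $T_j(t)=\min\{t,j\}$. Testing the equation for $m_k$ with $T_j(m_k)$, we obtain
\begin{equation}\label{trunc}
\int|\nabla T_j(m_k)|^2\le2j\int f+j\int m_k|a_k|^2\le Cj .
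\end{equation}
By Sobolev's inequality, $|\{m_k\ge j\}|\le Cj^{-N/(N-2)}$. Hence $m_k$ is bounded in $L^r(\Om)$ for some $r>1$. By interior estimates \cite[Chapter 8]{GT}, a subsequence converges in $C^1_{loc}(\Om)$, and therefore in $L^1(\Om)$, to a function $m\ge0$.

By \eqref{bound} and H\"older's inequality, $m_ka_k$ and $m_kc_k$ are uniformly integrable. They thus converge in $L^1(\Om)$ to $ma_V$ and $mc_V$. Since $\|\pi_k\|\to0$, we can pass to the limit in \eqref{green} for every $\varphi\in C_c^\infty(\R^N)$. This proves \eqref{adjeq}. The weak Harnack inequality shows that $m>0$ in $\Om$. Fatou's lemma gives \eqref{cost}.

The function $f/m$ is bounded. By \eqref{coef} and \eqref{cost}, Theorem D applies with $a=a_V$ and $c=c_V-f/m$. It gives $m^{1/s}\in W^{1,s}(\R^N)$. Finally, $T_j(m)\in H_0^1(\Om)$ by \eqref{trunc}. Hence $(T_j(m)^{1/s}-1/j)_+\in H^1_0(\Om)$. These functions converge to $m^{1/s}$ in $H^1(\R^N)$, which proves \eqref{reg}.
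\end{proof}

\begin{lemma}\label{verif}
Let $f$ and $m$ be as in Proposition \ref{adj}. If $m^{1/s}\in W_0^{1,s}(\Om)$, then $\int fU\le\int fV$.
\end{lemma}

\begin{proof}
Put $\eta=m^{1/s}$. Lemma \ref{divcurl}, case (a), shows that $mH(U)$ is integrable and that
\begin{equation}\label{id1}
\int mH(U)=-\int\nabla m\cdot\nabla U .
\end{equation}
Write $\nabla m-ma_V=mY$. By \eqref{reg}, \eqref{cost} and \eqref{coef}, we have $Y\in L^s(m\,dx)$. As $m$ is integrable and $q<s$, also $Y\in L^q(m\,dx)$.

Take $\eta_n\in C_c^\infty(\Om)$ converging to $\eta$ in $W^{1,s}$ and almost everywhere. Put $\chi_n=\min\{1,(\eta_n)_+/\eta\}$. These are Lipschitz functions with compact support in $\Om$, and $\chi_n\to1$ a.e.\ in $\Om$. Moreover
\[
\eta|\nabla\chi_n|\le|\nabla\eta_n-\nabla\eta|+(1-\chi_n)|\nabla\eta| .
\]
Hence $\int m|\nabla\chi_n|^s\to0$, and so $\int m|Y||\nabla\chi_n|\to0$.

Test \eqref{adjeq} with $\chi_nT_j(U)$ and let $n\to\infty$. This gives
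\[
\int fT_j(U)=\int mY\cdot\nabla T_j(U)+\int c_Vm\,T_j(U).
\]
The function $m|Y||\nabla U|$ is integrable by H\"older's inequality, so we can let $j\to\infty$. Using \eqref{id1}, \eqref{leg} and \eqref{cost}, we conclude that
\[
\int fU=\int m\big(c_VU-a_V\cdot\nabla U-H(U)\big)\le\int mL_V\le\int fV .\qedhere
\]
\end{proof}

\subsection{The uniqueness criterion}\ \smallskip

\noindent{\bf Proof of Theorem B.} {\it Sufficiency.} If \eqref{U} holds, then \eqref{reg} gives $m^{1/s}\in W_0^{1,s}(\Om)$. By Lemma \ref{verif}, $\int fU\le\int fV$ for every nonnegative $f\in C_c^\infty(\Om)$. Hence $U=V$.
\smallskip

{\it Necessity.} Suppose that \eqref{U} fails. By (C1) there is $\eta_0\in W^{1,s}(\R^N)\cap H_0^1(\Om)$ which is nonzero on a subset of $F$ of positive $C_{1,s}$-capacity. Replacing $\eta_0$ by $\min\{1,|\eta_0|\}$, we may assume $0\le\eta_0\le1$. The set $F\cap\{\eta_0>0\}$ is polar. By (C1), (C2) and (C4) it contains a compact set $K\subset\partial\Om$, with $C_{1,s}(K)>0$, at every point of which the hypotheses of Proposition \ref{upper} hold.

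Let $\nu=\nu_K$ and $d\mu=|\nabla\eta_0|^sdx$. Since $K$ is polar, $I_2\nu=\infty$ $\nu$-almost everywhere. Otherwise some nonzero restriction of $\nu$ would have finite Newtonian energy. Since $K$ has Lebesgue measure zero, the measures $\mu$ and $\nu$ are mutually singular. By Besicovitch's differentiation theorem we can therefore choose $y\in K$ with
\[
I_2\nu(y)=\infty\qquad\text{and}\qquad\lim_{t\to0}\frac{\mu(B_t(y))}{\nu(B_t(y))}=0 .
\]
Put
\[
M(\ep)=\int\Gamma_\ep(x-y)\,d\nu(x)=(N-2)\int_\ep^\infty\nu(B_t(y))\,t^{1-N}dt .
\]
Then $M(\ep)\to\infty$ as $\ep\to0$. The same formula for $\mu$ shows that $\int\Gamma_\ep(x-y)\,d\mu=o(M(\ep))$. Proposition \ref{upper} gives
\[
\int_\Sigma V(y+\ep\sigma)\,d\sigma=o(M(\ep)).
\]
On the other hand, by (C3) and Proposition \ref{lower}, for $\sigma\in\Sigma$,
\[
U(y+\ep\sigma)\ge\theta I_2\nu(y+\ep\sigma)-1\ge2^{2-N}\theta M(\ep)-1 .
\]
So $U$ and $V$ are two different weakly large solutions. \qed
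\medskip

\noindent{\bf Proof of Theorem C.} It is enough to prove that $U=V$. Indeed, if $\mathcal I$ is empty, every weakly large solution is large.
\smallskip

\noindent{\bf Case 1: $p\le q/(2-q)$.} We verify \eqref{U}. Let $\eta\in W^{1,s}(\R^N)\cap H_0^1(\Om)$; we may assume $\eta\ge0$. Let $y\in F$ be a Lebesgue point of $\eta$ with $\eta(y)=2b>0$, so that $y\in\partial\Om$. Suppose that
\[
\sum_je_j^{1/(s-1)}<\infty,\qquad\text{where }e_j=r_j^{s-N}\int_{B_{r_j}(y)}|\nabla\eta|^s .
\]
The function $(1-\eta/b)_+$ equals $1$ on $F$ outside a polar set. For large $j$ it vanishes on half of $B_{r_j}(y)$. A cut-off and the inequalities of Poincar\'e and H\"older give
\[
r_j^{2-N}C_{1,2}\big(F\cap\overline B_{r_{j+1}}(y)\big)\le Cr_j^{2-N}\int_{B_{r_j}(y)}|\nabla\eta|^2\le Ce_j^{2/s}.
\]
Since $2/s\ge1/(s-1)$, the right-hand side is summable. By Wiener's criterion, $y\in\mathcal I$.

It follows from (C1) and (C4) that $F\cap\{\eta>0\}$ is contained in $\mathcal I$ up to a set of zero $C_{1,s}$-capacity. Since $C_{1,s}(\mathcal I)=0$, (C1) gives $\eta\in W_0^{1,s}(\Om)$. Theorem B applies.
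\smallskip

\noindent{\bf Case 2: $p>q/(2-q)$.} Let $\nu\in W^{-2,p}(\R^N)$ be a positive measure supported in $\partial\Om$, and let $h$ be its Newtonian potential. Since $C_{2,p'}(\mathcal I)=0$, we have $\nu(\mathcal I)=0$. Let $\omega_x$ denote the harmonic measure of $\Om$. At a regular point $y$ the Green function of $\Om$ tends to zero, and
\[
|x-y|^{2-N}=\int|x'-y|^{2-N}d\omega_x(x')\qquad\text{for }x\in\Om,
\]
see \cite{AG}. Integrating against $\nu$, we get $h(x)=\int h\,d\omega_x$. Thus the harmonic functions $h_k(x)=\int\min\{h,k\}\,d\omega_x$ increase to $h$ in $\Om$.

The function $z=z_\nu-h+h_k$ satisfies $z\le h_k\le k$ and $z\le z_\nu$. Also $\Delta z=z_\nu^p\ge z^p$ in $\{z>0\}$. Lemma \ref{change} provides a subsolution $w\le k$ with $w_+\ge c_1(z-1)$. Then $w_+\le u_k\le V$. Letting $k\to\infty$, we obtain $z_\nu\le1+V/c_1$.

By \eqref{UU0}, Proposition \ref{semi}(ii) and \eqref{c0},
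\[
U\le U_0\le C(1+V)\le CV .
\]
Lemma \ref{conv} now gives $U=V$. \qed

\end{document}
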